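\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\sur}{\mathsf{sur}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bcl}{b^{\mathrm{cl}}}
\newcommand{\bpv}{b^{\mathrm{piv}}}

\begin{document}

\title{Deterministic Correlation Clustering in Constant Parallel Rounds}
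\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Correlation clustering asks for a partition of the vertices of a graph that minimizes the number of edges between parts plus the number of non-edges inside parts. It is one of the most studied problems in the massively parallel computation (MPC) model, where a graph with $n$ vertices and $m$ edges is spread over machines with $O(n^\delta)$ words of memory each.

Randomized MPC algorithms reach a constant approximation ratio in constantly many rounds [Cohen-Addad et al., 2021], and even a ratio below $2$ [Cohen-Addad et al., 2024]. They locate clusters by sampling vertices. The direct way to avoid sampling is to compare neighborhoods exactly, which takes $O(m^{3/2})$ total memory and gives a large constant ratio.

We give a deterministic $(1.3865+\eps)$-approximation that runs in $O(1)$ rounds with $O(n+m^{1+\delta})$ total memory, for any constants $\eps,\delta>0$. With linear total memory it takes $O((\log\log n)^2)$ rounds. To our knowledge, no deterministic constant-factor approximation was known within either set of bounds. The main tool is a deterministic procedure that selects a few columns of a sparse matrix so as to approximate its square, without computing the square.
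\end{abstract}

\section{Introduction}

Correlation clustering, introduced by Bansal, Blum and Chawla~\cite{BBC}, is a basic formulation of clustering from pairwise information. The input is a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges, in which edges mark similar pairs and non-edges mark dissimilar pairs. A \emph{clustering} is a partition of $V$ into any number of clusters. Its \emph{cost} is the number of edges joining different clusters plus the number of non-edges inside clusters. We write $\opt(G)$ for the minimum cost.

We study this problem in the low-space \emph{massively parallel computation} (MPC) model~\cite{KSV,GSZ}. Each machine holds $O(n^\delta)$ words of $O(\log n)$ bits, where $\delta\in(0,1)$ is an arbitrary constant. In one round, every machine computes locally and then sends and receives as many words as fit in its memory. The resources of interest are the number of rounds and the total memory of all machines.

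Cohen-Addad, Lattanzi, Mitrovi\'c, Norouzi-Fard, Parotsidis and Tarnawski~\cite{CLM} gave the first constant-factor approximation in $O(1)$ rounds with near-linear total memory. The ratio achievable in constantly many rounds was lowered to $3+\eps$ by Behnezhad, Charikar, Ma and Tan~\cite{BCMT}, and below $2$ by Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan and Zhang~\cite{CLP}. Each of these algorithms draws random vertices, either as pivots or to compare neighborhoods.

Much less is known without randomness, even sequentially. The overview of deterministic algorithms in~\cite{Dyn} lists $O(nm)$ as the best running time for any constant ratio. Ratio $3+\eps$ is known in $\tilde O(n^3)$ time~\cite{FKKT}. In MPC, the algorithm of~\cite{CLM} can be made deterministic by listing all triangles. This uses $O(m^{3/2})$ total memory, and the ratio is a large constant. This leads to the following question.

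\begin{question}\label{q}
Can a deterministic low-space MPC algorithm approximate correlation clustering in $O(1)$ rounds with total memory close to the input size? If so, can its ratio be smaller than $2$?
\end{question}

\subsection{Our Result}

We answer both parts of Question~\ref{q} positively, with a trade-off between rounds and memory.

\begin{theorem}\label{thm:main}
Fix constants $\eps,\delta\in(0,1)$. For every $4\le s\le n^2$, a deterministic MPC algorithm with $O(n^\delta)$ words per machine and $O(n+sm)$ words in total computes a clustering of cost at most $(1.3865+\eps)\,\opt(G)$ in $O\big(\log^2(2+\log_s m)\big)$ rounds. In particular, it can be run
\begin{enumerate}[(i)]
\item in $O(1)$ rounds with $O(n+m^{1+\delta})$ total memory, or
\item in $O((\log\log n)^2)$ rounds with $O(n+m)$ total memory.
\end{enumerate}
\end{theorem}

Local computation takes polynomial time. The hidden constants depend on $\delta$ and grow very quickly with $1/\eps$; we have not optimized them. By Lenzen's routing scheme~\cite{Lenzen}, the algorithm also runs in the Congested Clique. There it takes $O(1)$ rounds if $m\le n^{2-\Omega(1)}$, and $O((\log\log n)^2)$ rounds in general.

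The number $1.3865$ comes from a rounding inequality of Garc\'ia-Soriano and Schohn~\cite{GS}, stated as Lemma~\ref{lem:gs}, whose proof is computer-assisted. It is the only outside result we use beyond standard MPC primitives. Without it, our proof gives Theorem~\ref{thm:main} with ratio $2+\eps$.

\subsection{Related Work}

In polynomial time, the Pivot algorithm gives ratio $3$~\cite{ACN}, and rounding the metric LP gives $2.06$~\cite{CMSY}. Cao et al.~\cite{ClusterLP} introduced the cluster LP and obtained $1.485+\eps$, a ratio later achieved in randomized sublinear time~\cite{Sublinear}. Garc\'ia-Soriano and Schohn~\cite{GS} obtained $1.3865+\eps$ in deterministic polynomial time. A very recent paper~\cite{Beyond} rounds the cluster LP within its integrality gap of $4/3$ and goes beyond that gap. Our ratio is therefore not the best one known in polynomial time. Our contribution is to reach it deterministically, in constantly many rounds and with little memory.

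\subsection{Technical Overview}

In this overview, assume that all degrees and all useful clusters have size about $D$.

\paragraph*{Previous Approach.}
Sample each vertex with probability $C/D$, for a large constant $C$. Most clusters then contain a sampled vertex, and a typical vertex has $O(1)$ sampled neighbors. So the regions around all sampled vertices can be explored at once in $O(m)$ memory, and clusters can be searched for inside those regions.

\paragraph*{Some Natural Attempts.}
One could try every sample from a small fixed family. But unless the family covers almost all vertices, the clusters may avoid it. This forces $\Omega(D)$ samples and $\Omega(mD)$ memory. One could instead fix a seed by conditional expectations. This needs an objective that the machines can evaluate, whereas the sets to be hit are unknown. A natural objective is the distance from $M^2$ to its estimate from the sampled columns, where $M$ is the adjacency matrix~\cite{DKM}. Writing down $M^2$ again takes $\Omega(mD)$ memory.

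\paragraph*{Sampling Within Groups.}
We shrink the set of columns in stages. Each stage hashes the surviving columns into groups so that few pairs in one group share a row. It then measures the sampling error only \emph{inside} groups, which is cheap. Ignoring the other pairs multiplies the bound on the squared error by the number of groups. This is affordable, because many groups are needed only while the sample is still large and its variance is small. As the sample shrinks, the freed memory pays for fewer groups and a larger reduction in the next stage.

Reducing groups separately is the principle behind deterministic $\eps$-approximations~\cite{CM}; see also kernel thinning~\cite{DM}. Staged subsampling with limited independence was used for MPC derandomization in~\cite{CDP}. Spending freed memory on faster progress appears in~\cite{ASSWZ}, and together with deterministic hash partitions in~\cite{CCZ}.

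\paragraph*{Packing and Rounding.}
We grow the sampled neighborhoods into \emph{windows} of size $O(D)$, by a threshold closure like the localization step of~\cite{GS}. Inside a window, quadratic functions can be optimized approximately, as in dense graphs~\cite{FK}. Vertex prices coordinate overlapping windows, in the spirit of the multiplicative-weights solver of~\cite{Sublinear}. The result is a solver for a class of fractional packing problems.

One call to this solver handles the cluster LP. Further calls round it. Remark~3.1 of~\cite{GS} observes that one may round by repeatedly searching for a cluster that costs no more than the budget it releases. We show that each call finds enough such clusters, on average, to remove a constant fraction of all vertices.

\paragraph*{From Additive to Relative Error.}
These steps lose an additive $\eta nD$, which may far exceed $\opt(G)$. We therefore first compute a constant-factor approximation, using intersections of pairs of sampled neighborhoods. We then set aside its nearly perfect clusters, as in preclustering~\cite{CLLN,ClusterLP,Dyn}, and replace them by small shared gadgets. The remaining instances have total size $O(\opt(G))$.

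\section{Preliminaries}

Logarithms have base $2$ unless a base is shown. Throughout, $\alpha=1.3865$ and $\Lambda=\log(2+\log_s m)$. The letters $n,m$ always refer to the input. Auxiliary graphs and matrices have $N=O(m)$ vertices and an integer degree bound $1\le D=O(m)$.

\subsection{Correlation Clustering}

Let $\Gamma(v)$ be the set of neighbors of $v$, and put $\Gamma[v]=\Gamma(v)\cup\{v\}$, $d(v)=|\Gamma(v)|$ and $d[v]=d(v)+1$. Let $\vol(X)=\sum_{v\in X}d[v]$. We output isolated input vertices as singletons and delete them, so $\vol(V)\le 4m$. The numbers of edges and non-edges inside $X$ are $e(X)$ and $\bar e(X)$. The number of edges between disjoint sets $X,Y$ is $e(X,Y)$.

\begin{definition}[cores]
Fix a clustering and $0<\beta\le 1/100$. A vertex $v$ of a cluster $C$ is \emph{clean} if $|\Gamma[v]\sd C|\le\beta|C|$. If all but at most $\beta^2|C|$ vertices of $C$ are clean, then its clean vertices form a \emph{core}. Vertices in no core are \emph{loose}.
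\end{definition}

The following routine estimates are proved in Appendix~\ref{app:cores}.

\begin{lemma}\label{lem:cores}
If the clustering has cost $U$ and $L$ is its set of loose vertices, then
\begin{enumerate}[(a)]
\item $|\Gamma[v]\sd K|\le2\beta|K|$ for every core $K$ and every $v\in K$;
\item $\vol(L)\le 3U/\beta^3$;
\item $\sum_K\big(e(K,V\setminus K)/|K|\big)^2\le12\beta U$, where the sum is over all cores.
\end{enumerate}
\end{lemma}

\subsection{The Cluster LP}

A solution of the cluster LP~\cite{ClusterLP} assigns weights $z_C\ge0$ to vertex sets so that $\sum_{C\ni v}z_C=1$ for every $v$. For a pair $e=uv$, let $y_e=\sum_{C\supseteq e}z_C$ and define
\[
(\lp_e,\ \bcl_e)=
\begin{cases}
\big(1-y_e,\ \frac{2(1-y_e)}{2-y_e}\big) & e\in E,\\[2pt]
\big(y_e,\ \frac{y_e}{2-y_e}\big) & e\notin E.
\end{cases}
\]
The cost of $z$ is $\sum_e\lp_e$. Given \emph{budgets} $b_e$ on all pairs and sets $C\subseteq A\subseteq V$, the \emph{surplus} of $C$ in $A$ is
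\[
\sur_A(C)=\sum_{e\subseteq A,\ e\cap C\ne\emptyset}b_e\ -\ \bar e(C)\ -\ e(C,A\setminus C).
\]
Suppose that the clusters of a clustering are removed one by one, and that each surplus is taken in the set of vertices then remaining. These surpluses add up to $\sum_e b_e$ minus the cost of the clustering.

\begin{lemma}[\cite{GS}]\label{lem:gs}
There is a constant $\lambda\in(0,1)$ for which the budgets $\bpv_e=(\alpha\,\lp_e-\lambda\bcl_e)/(1-\lambda)$ have the following property. For every graph, every solution $z$ and every $A\subseteq V$, there are random sets $C_u$ with $u\in C_u\subseteq A$, one for each $u\in A$, such that
\begin{enumerate}[(a)]
\item $\sum_{u\in A}\mathbb E[\sur_A(C_u)]\ge0$ under the budgets $\bpv$;
\item $\Pr[v\in C_u]\ge y_{uv}$ for every edge $uv$ inside $A$;
\item $\Pr[v\in C_u]=0$ for every non-edge $uv$ with $y_{uv}=0$.
\end{enumerate}
\end{lemma}

Here $C_u$ is the cluster that Algorithm~1 of~\cite{GS} forms around the pivot $u$, and (a) is the one-round inequality in its analysis. That algorithm draws a set containing $u$ according to $z$ and takes all remaining neighbors of $u$ in it, which gives (b). A non-edge with $y_{uv}=0$ has a fixed joining probability and budget zero, so (a) with $A=\{u,v\}$ gives (c).

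\subsection{Derandomization in MPC}

Sorting and prefix sums take $O(1)$ deterministic rounds and linear memory~\cite{GSZ}. They let us aggregate records by key. They also let us list all pairs of records with equal keys, in memory linear in the input and output. We use these operations without comment. All numbers in our algorithms are rationals of $O(\log n)$ bits.

For a power of two $r\le n^{O(1)}$, there is a pairwise independent family of maps from $O(\log n)$-bit keys to $[r]$ with seed length $O(\log n)$: take affine maps over a binary field and truncate the output.

\begin{lemma}[\cite{CPS,CDP}]\label{lem:ce}
Let $h$ be uniform in this family, and let $F(h)=\sum_iF_i(h)$. Suppose that machine $i$ can evaluate the $O(\log n)$-bit integer $F_i(h)$ for any given $h$. Then a map $h^*$ with $F(h^*)\le\mathbb E[F(h)]$ can be found deterministically in $O(1)$ rounds.
\end{lemma}

The seed is fixed $\Theta(\delta\log n)$ bits at a time, by adding up the machines' conditional expectations for all values of the next block. The same method handles $O(\log n)$ unrelated objectives at once, each with its own seed. Appendix~\ref{app:group} derives the following consequence.

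\begin{lemma}\label{lem:group}
Given sets $Y_1,\dots,Y_N\subseteq S$ and a power of two $g\le n^{O(1)}$, one can partition $S$ into possibly empty groups $S^1,\dots,S^g$, deterministically in $O(1)$ rounds and linear memory, so that
\[
\sum_{v}\sum_{j}|Y_v\cap S^j|^2=O\Big(\frac1g\sum_v|Y_v|^2+\sum_v|Y_v|\Big).
\]
\end{lemma}

\section{The Main Algorithm}

All algorithms from here on are deterministic. Theorem~\ref{thm:main} follows from three lemmas.

\begin{lemma}\label{lem:coarse}
A clustering of cost $O(\opt(G))$ can be computed in $O(\Lambda^2)$ rounds and $O(sm)$ memory.
\end{lemma}

\begin{lemma}\label{lem:reduce}
Let $\beta\le1/100$ be the reciprocal of a fixed positive integer. Given a clustering of $G$ of cost $U=O(m)$, one can compute $O(\log n)$ graphs $G_j$, each with $N_j$ vertices and maximum degree at most $D_j$, such that $\sum_jN_jD_j=O_\beta(U)$ and, for some number $c\ge0$:
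\begin{enumerate}[(a)]
\item $c+\sum_j\opt(G_j)\le\opt(G)+O(\beta U)$;
\item any clusterings $\mathcal C_j$ of the graphs $G_j$ can be converted into a clustering of $G$ of cost at most $c+\sum_j\cost(\mathcal C_j)+O(\beta U)$.
\end{enumerate}
The construction and the conversion take $O(1)$ rounds and $O_\beta(m)$ memory. The constants in $O(\beta U)$ are absolute.
\end{lemma}

\begin{lemma}\label{lem:additive}
Fix $\eta>0$. For a graph $G'$ with $N$ vertices and maximum degree at most $D$, a clustering of cost at most $\alpha\,\opt(G')+\eta ND$ can be computed in $O_\eta(\Lambda)$ rounds and $O_\eta(sND)$ memory.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply the three lemmas in order.

\smallskip\noindent\textbf{Step 1: A Coarse Clustering.}
Lemma~\ref{lem:coarse} gives a clustering of cost $U=O(\opt(G))=O(m)$.

\smallskip\noindent\textbf{Step 2: Shrinking the Instance.}
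Lemma~\ref{lem:reduce} turns this clustering into graphs $G_j$.

\smallskip\noindent\textbf{Step 3: Additive Approximation.}
Run Lemma~\ref{lem:additive} on all $G_j$ in parallel, in $O(sm)$ memory, and convert the results. Since $c\ge0$ and $\alpha\ge1$, the final cost is at most
\[
c+\sum_j\big(\alpha\,\opt(G_j)+\eta N_jD_j\big)+O(\beta U)\le\alpha\,\opt(G)+O(\beta U)+\eta\cdot O_\beta(U).
\]
Choose $\beta$ small in terms of $\eps$, and then $\eta$ small in terms of $\beta$ and $\eps$.
\end{proof}

Lemma~\ref{lem:reduce} is proved in Appendix~\ref{app:reduce}. This section proves the other two lemmas, starting with the sampling procedure that both use.

\subsection{Deterministic Column Sampling}

Let $M$ be a symmetric $N\times N$ matrix with at most $D$ nonzero entries per row. Its entries lie in $[-1,1]$ and have a constant common denominator. Write $M_p$ for column $p$. Let $\deg(v)$ be the number of nonzero entries in row $v$, and let $\deg_S(v)$ count those in a set $S$ of columns. For a weight $w>0$, define
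\[
\widehat M=w\sum_{p\in S}M_pM_p^\top,\qquad
\err(v)=\sum_u\big(M^2-\widehat M\big)_{uv}^2+D\big(\deg(v)-w\deg_S(v)\big)^2.
\]
We write $\err(X)=\sum_{v\in X}\err(v)$.

\begin{lemma}\label{lem:sample}
Let $n^{-O(1)}\le\zeta\le1$. In $O(\Lambda)$ rounds and $O((s+\zeta^{-4})ND)$ memory, one can compute $S$ and $w\ge\zeta^2D/162$ with $\sum_v\err(v)\le\zeta^2ND^3$.
\end{lemma}

Whenever this error bound holds, the triangle inequality gives $\|w\deg_S\|_2\le2\sqrt N D$. Hence
\begin{equation}\label{eq:freq}
\sum_v\deg_S(v)^2\le\frac{4ND^2}{w^2},\qquad\sum_v\deg_S(v)\le\frac{2ND}{w}.
\end{equation}

\paragraph*{Algorithm Description.}
If $\zeta^2D<162$, return all columns with $w=1$. Otherwise, let $R$ be the largest power of two that is at most $\zeta^2D/81$, and let $\sigma$ be the largest power of two that is at most $\sqrt s$. Put
\[
w_i=\min\big\{R,\ 4^i\sigma^{2^i-1}\big\},\qquad g_i=\max\Big\{1,\ \frac{R}{4^iw_i}\Big\}.
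\]
These are powers of two, and $w_0=1$. Let $a_p\in\{0,1\}^N$ indicate the support of $M_p$. Consider the vectors $\phi_p=(M_pM_p^\top,\sqrt D\,a_p)$, which we never store. They satisfy
\[
\langle\phi_p,\phi_q\rangle=\langle M_p,M_q\rangle^2+D\langle a_p,a_q\rangle,\qquad\|\phi_p\|^2\le2D\|a_p\|_1.
\]
Start with the set $S_0$ of all columns. Stage $i=1,2,\dots$ has three steps.
\begin{enumerate}
\item Split $S_{i-1}$ into $g_i$ groups by Lemma~\ref{lem:group}, with $Y_v=\{p\in S_{i-1}:M_{vp}\ne0\}$.
\item List all triples $(v,p,q)$ such that $p,q\in Y_v$ lie in the same group. Aggregate them to obtain every nonzero $\langle\phi_p,\phi_q\rangle$ with $p,q$ in the same group.
\item Let $r=w_i/w_{i-1}$. For $h:S_{i-1}\to[r]$, put $\xi_p=r\cdot\one[h(p)=1]-1$ and
\[
F(h)=\sum_{\text{groups }Q}\Big\|\sum_{p\in Q}\xi_p\phi_p\Big\|^2=\sum_{\text{groups }Q}\ \sum_{p,q\in Q}\xi_p\xi_q\langle\phi_p,\phi_q\rangle.
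\]
Apply Lemma~\ref{lem:ce} to $F$, and set $S_i=\{p\in S_{i-1}:h^*(p)=1\}$.
\end{enumerate}
Return $(S_i,w_i)$ as soon as $w_i=R$.

\paragraph*{Proof of Correctness.}
Let $\Phi_i=w_i\sum_{p\in S_i}\phi_p$. Since $M^2=\sum_pM_pM_p^\top$, the total error of $(S_i,w_i)$ is exactly $\|\Phi_i-\Phi_0\|^2$. We show by induction that it is at most $\zeta^2ND^3$. In stage $i$ we may thus use~\eqref{eq:freq} for $(S_{i-1},w_{i-1})$.

The variables $\xi_p$ are pairwise independent, with mean $0$ and variance $r-1$. So
\[
F(h^*)\le r\sum_{p\in S_{i-1}}\|\phi_p\|^2\le r\cdot2D\cdot\frac{2ND}{w_{i-1}}.
\]
We have $\Phi_i-\Phi_{i-1}=w_{i-1}\sum_p\xi_p\phi_p$. Cauchy--Schwarz over the groups gives
\[
\|\Phi_i-\Phi_{i-1}\|^2\le g_iw_{i-1}^2F(h^*)\le4g_iw_iND^2.
\]
Now $g_jw_j/R=\max\{w_j/R,4^{-j}\}$, and the $w_j$ are distinct powers of two not exceeding $R$. Therefore
\[
\sum_{j=1}^i\sqrt{g_jw_j/R}\le\frac1{1-2^{-1/2}}+1<\frac92 .
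\]
It follows that $\|\Phi_i-\Phi_0\|\le9\sqrt{RND^2}\le\zeta\sqrt{ND^3}$, which completes the induction.

By Lemma~\ref{lem:group} and~\eqref{eq:freq}, stage $i$ lists $O\big(ND^2/(w_{i-1}^2g_i)+ND\big)$ triples. Our parameters give
\[
\frac{D}{w_{i-1}^2g_i}\le\frac DR\cdot\frac{4^iw_i}{w_{i-1}^2}\le\frac{162}{\zeta^2}\cdot16\sigma=O(s+\zeta^{-4}),
\]
which is the memory bound. Since $\sigma\ge s^{1/4}$, there are $O(\Lambda)$ stages, each of $O(1)$ rounds. This proves Lemma~\ref{lem:sample}.\qed

\subsection{A Constant-Factor Approximation}

We now prove Lemma~\ref{lem:coarse}. Put $\tau=10^{-3}$.

\paragraph*{Algorithm Description.}
We keep a set $A$ of unassigned vertices, initially $V$. Repeat the following steps $\lfloor\log_{3/2}(2+\log_sm)\rfloor+1$ times, or until $A$ is empty.
\begin{enumerate}
\item Let $r=4sm/\vol(A)$. Let $\zeta$ be the largest power of $1/2$ with $108\zeta^2/\tau^2\le1/(2\sqrt r)$.
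\item For each power of two $D$, let $V_D=\{v\in A:D/4<d[v]\le D\}$, with degrees taken in $G$. Apply Lemma~\ref{lem:sample} to the adjacency matrix of $G[V_D]$ with ones on the diagonal.
\item Each ordered pair $p,q$ of sampled columns, possibly equal, defines a \emph{candidate} $X=\Gamma[p]\cap\Gamma[q]\cap V_D$. \emph{Accept} $X$ if $|X|\ge D/4$ and at least half of the vertices $v\in X$ satisfy $|\Gamma[v]\sd X|\le|X|/20$.
\item For an accepted $X$, let $Y(X)=\{v\in V:|\Gamma[v]\sd X|\le|X|/4\}$, and open a new cluster. Fix an order on all accepted candidates. Each $v\in A$ lying in some $Y(X)$ joins the cluster of the first such $X$ and leaves $A$.
\end{enumerate}
At the end, the vertices of $A$ become singletons.

We list only nonempty candidates. For one value of $D$, their total size is $\sum_v\deg_S(v)^2=O(|V_D|/\zeta^4)$ by~\eqref{eq:freq}. Passing each membership along at most $D$ edges yields all nonzero values $|\Gamma[v]\cap X|$. Since $\sum_D|V_D|D\le6\vol(A)$ and $\zeta^{-4}=O(r)$, an iteration takes $O(\Lambda)$ rounds and $O(sm)$ memory.

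\paragraph*{Proof of Correctness.}
Consider the cores of an optimal clustering with $\beta=\tau/2$, and its loose set $L$. By Lemma~\ref{lem:cores}, $\vol(L)=O(\opt(G))$, and $|\Gamma[v]\sd K|\le\tau|K|$ whenever $v$ lies in a core $K$.

\begin{claim}\label{cl:safe}
If $X$ is accepted, then $Y(X)$ meets at most one core, and it contains any core that it meets. Moreover, $|Y(X)|\le8d[v]$ for all $v\in Y(X)$.
\end{claim}
\begin{proof}
If $Y(X)$ meets $K$, then $|K\sd X|\le|X|/4+\tau|K|$. This gives $|K|\le2|X|$, and then $|K\sd X|<|X|/2$. So $K$ contains more than half of $X$, which only one core can do. It follows that $K$ contains a vertex $u$ with $|\Gamma[u]\sd X|\le|X|/20$. Every $v\in K$ then has $|\Gamma[v]\sd X|\le2\tau|K|+|X|/20\le|X|/4$.

Each $v\in Y(X)$ has $|\Gamma[v]\cap X|\ge3|X|/4$, and hence $d[v]\ge3D/16$. As $\sum_v|\Gamma[v]\cap X|\le D|X|$, we also get $|Y(X)|\le4D/3\le8d[v]$.
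\end{proof}

Thus every core is either wholly assigned to one cluster or wholly inside $A$. Take a core $K\subseteq A$ of size $k$, and let $D$ be the power of two in $[(1+\tau)k,2(1+\tau)k)$. Then $K\subseteq V_D$ and $k\le D\le3k$. Call $K$ \emph{served} if $\err(K)\le\tau^2k^4$ in the sample for $V_D$.

\begin{claim}
A served core is assigned in the current iteration.
\end{claim}
\begin{proof}
For a candidate $X$, write $x=|X\cap K|$ and $x'=|X\setminus K|$. Summing over all ordered pairs of sampled columns gives
\[
w^2\sum x=\sum_{v\in K}(w\deg_S(v))^2,\quad
w^2\sum x^2=\|\widehat M[K,K]\|_F^2,\quad
w^2\sum xx'=\|\widehat M[K,V_D\setminus K]\|_F^2.
\]
We compare these with the exact quantities. For $v\in K$ we have $\deg(v)\le(1+\tau)k$. The entries of $M^2$ on $K\times K$ are at least $(1-2\tau)k$. In a row $v\in K$ of $M^2$, the entries outside $K$ are at most $2k$, and their sum is at most $k\cdot\tau k+\tau k\cdot D\le4\tau k^2$. So $\|M^2[K,V_D\setminus K]\|_F^2\le8\tau k^4$. Since $K$ is served, the triangle inequality yields
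\[
w^2\sum x\le(1+2\tau)^2k^3,\qquad w^2\sum x^2\ge(1-3\tau)^2k^4,\qquad w^2\sum xx'\le9\tau k^4.
\]
Therefore $w^2\sum x(k-x+x')\le19\tau k^4$. Also $w^2\sum x\ge w^2\sum x^2/k\ge(1-6\tau)k^3$. By averaging, some candidate has $|X\sd K|=k-x+x'\le20\tau k=k/50$. This candidate has $|X|\ge0.98k\ge D/4$, most of it lies in $K$, and each $v\in K$ has $|\Gamma[v]\sd X|\le0.021k\le|X|/20$. So $X$ is accepted and $K\subseteq Y(X)$.
\end{proof}

A core that is not served has $\vol(K)\le2k^2\le18\,\err(K)/(\tau^2D^2)$. The total volume of such cores is at most $18\zeta^2\tau^{-2}\sum_D|V_D|D\le\vol(A)/(2\sqrt r)$. So the next unassigned set $A'$ satisfies
\[
\vol(A')\le\vol(L)+\frac{\vol(A)}{2\sqrt r}.
\]
If $\vol(A')>2\vol(L)$, the next value of $r$ is therefore at least $r^{3/2}$. Initially $r\ge s$, and $r\le s^2m$ while $A$ is nonempty. Hence $\vol(A)\le2\vol(L)$ at the end.

By Claim~\ref{cl:safe}, a pair of vertices from assigned cores is treated as in the optimal clustering. Every other pair has an endpoint $v\in L\cup A$, and each $v$ is in at most $9d[v]$ violated pairs. The cost is at most $\opt(G)+27\vol(L)=O(\opt(G))$. This proves Lemma~\ref{lem:coarse}.\qed

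\subsection{Fractional Packing of Clusters}

\begin{definition}[scores and packings]
Let $B$ be a positive integer. A \emph{$(D,B)$-score} on $N$ vertices is a set function
\[
f(C)=\sum_{v\in C}\ell_v+\sum_{\{u,v\}\subseteq C}(M_{uv}-1),
\]
where $M$ is symmetric, has zero diagonal, and has at most $D$ nonzero entries per row. We require that $|M_{uv}|\le B$ and $|\ell_v|\le BD$, and that all these numbers are multiples of $1/B$. A \emph{fractional packing} is a vector $\pi\ge0$ with $\sum_{C\ni v}\pi_C\le1$ for all $v$. Let $\pack(f)$ be the maximum of $\sum_C\pi_Cf(C)$ over fractional packings. A \emph{$T$-packing} is a multiset of sets in which each vertex occurs at most $T$ times.
\end{definition}

Deleting a vertex from a set lowers its score by at most $2BD$. In particular, $f(C)\le2BD|C|$. Also, $f(C)>0$ implies $(|C|-1)/2<3BD/2$, and so $|C|\le3BD$.

\begin{lemma}\label{lem:pack}
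For all constants $B$ and $\eta>0$ there is a constant $T$ with the following property. Given a $(D,B)$-score $f$, one can compute in $O(\Lambda)$ rounds and $O(sND)$ memory a $T$-packing $\mathcal M$ of sets of positive score such that $\frac1T\sum_{C\in\mathcal M}f(C)\ge\pack(f)-\eta ND$.
\end{lemma}

The proof first builds windows, then optimizes inside them, and finally combines the results.

\begin{lemma}\label{lem:window}
For every constant $\eta\in(0,1)$ there is a constant $\kappa$ with the following property. Given a graph $H$ with $N$ vertices and maximum degree at most $D$, one can compute in $O(\Lambda)$ rounds and $O(sND)$ memory a family of vertex sets, called \emph{windows}, such that:
\begin{enumerate}[(a)]
\item all singletons are windows, each window has at most $\kappa D$ vertices, and each vertex is in at most $\kappa$ windows;
\item for some set $Z$ of at most $\eta N$ vertices, every set $C$ that avoids $Z$ and has $|C|\le D$ has a partition cutting at most $\eta D|C|$ edges of $H$, in which each part is a singleton or has size at least $\eta^2D$ and lies in a window.
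\end{enumerate}
\end{lemma}
\begin{proof}
All neighborhoods in this proof are in $H$. Apply Lemma~\ref{lem:sample} to the adjacency matrix $M$ of $H$ with $\zeta=\eta^3/2$. Put $t=648/(\eta\zeta^2)$ and
\[
Z_0=\{v:\deg_S(v)>t\},\qquad Z=Z_0\cup\{v:\err(v)>\eta^4D^3\}.
\]
By~\eqref{eq:freq} and Markov's inequality, $|Z|\le\eta N$. The algorithm computes only $Z_0$. Let $J=\lceil2/\eta^3\rceil$. For $p\in S$ define
\[
X_p^0=\Gamma(p)\setminus Z_0,\qquad X_p^{i+1}=X_p^i\cup\{v:|\Gamma(v)\cap X_p^i|\ge D/J\}.
\]
The windows are the sets $X_p^J$ and the singletons. Counting edges shows that each step multiplies the size of a set by at most $1+J$. The same holds for the largest number of sets containing one vertex. So (a) holds with $\kappa=1+t(1+J)^J$, and each step needs $O(1)$ rounds and $O(ND)$ memory.

We prove (b) by induction on $|C|$. If $e(C)\le\eta D|C|$, use singletons. Otherwise,
\[
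\one_C^\top M^2\one_C=\sum_p|\Gamma(p)\cap C|^2\ge\frac{(2e(C))^2}{|C|}>4\eta^2D^2|C|.
\]
Since $C$ avoids $Z$ and $|C|\le D$, we have $|\one_C^\top(M^2-\widehat M)\one_C|\le\eta^2D^2|C|$, and $w\deg_S(v)\le2D$ for $v\in C$. Thus
\[
w\sum_{p\in S}|X_p^0\cap C|^2\ge3\eta^2D^2|C|,\qquad w\sum_{p\in S}|X_p^0\cap C|\le2D|C|.
\]
So $|X_p^0\cap C|\ge\eta^2D$ for some $p\in S$. Choose $i<J$ with $|C\cap(X_p^{i+1}\setminus X_p^i)|\le D/J$, and let $C'=C\cap X_p^i$. A vertex outside $X_p^{i+1}$ has fewer than $D/J$ neighbors in $C'$. Hence
\[
e(C',C\setminus C')\le2D^2/J\le\eta^3D^2\le\eta D|C'|.
\]
Take $C'$ as one part, and apply the induction hypothesis to $C\setminus C'$.
\end{proof}

For \emph{prices} $\theta_v\ge0$, write $f_\theta(C)=f(C)-\sum_{v\in C}\theta_v$.

\begin{lemma}\label{lem:oracle}
Let $B,\kappa,\eta$ be positive constants. Given a $(D,B)$-score $f$, prices $\theta$, and windows satisfying Lemma~\ref{lem:window}(a), one can compute in $O(\Lambda)$ rounds and $O(sND)$ memory a set $C_W\subseteq W$ for each window $W$ such that
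\[
\sum_W\Big(\max_{C\subseteq W}f_\theta(C)-f_\theta(C_W)\Big)\le\eta ND.
\]
\end{lemma}
\begin{proof}
Let $1/\zeta$ be a large constant integer, and put $t=\zeta^{-3}$. Apply Lemma~\ref{lem:sample} to $\bar M=M/B$. For a window $W$, choose the $t$ sampled columns with the most nonzero entries in $W$, or all columns having such entries if there are fewer. Two vertices of $W$ have the same \emph{type} if they agree in each chosen column. There are at most $(2B^2+1)^t$ types.

A \emph{profile} assigns to each type $P$ a number of the form $\lfloor i|P|/t\rfloor$ with $0\le i\le t$. Its set takes that many vertices of $P$, preferring those with the largest $\ell_v-\theta_v$. There are constantly many profiles per window, so we can evaluate $f_\theta$ on all their sets in $O(1)$ rounds and $O(ND)$ memory. Let $C_W$ be the best one.

Let $\nu_W$ be the maximum of $\|\bar Mx\|^2$ over vectors $x\in\{-1,0,1\}^N$ that are supported on $W$ and sum to zero on every type. Such an $x$ is orthogonal to the chosen columns. Let $n_W=\sum_{v\in W}\deg_S(v)$. Every other sampled column has at most $n_W/t$ nonzero entries in $W$. Writing $\bar M^2=(\bar M^2-\widehat M)+\widehat M$, we obtain
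\[
\nu_W\le|W|\sqrt{\err(W)}+\frac{w\,n_W^2}{t}\le|W|\sqrt{\err(W)}+\frac{w\kappa D}{t}\sum_{v\in W}\deg_S(v)^2.
\]
We have $\sum_W|W|^2\le\kappa^2ND$ and $\sum_W\err(W)\le\kappa\zeta^2ND^3$. By Cauchy--Schwarz and~\eqref{eq:freq},
\[
\sum_W\nu_W\le\kappa^{3/2}\zeta ND^2+\frac{4\kappa^2ND^3}{tw}\le649\kappa^2\zeta ND^2.
\]

Now take a maximizer of $f_\theta$ in $W$. Delete at most $|P|/t$ vertices from each type $P$ so that its counts form a profile. This loses at most $2BD|W|/t$. Let $C$ be the resulting set, and let $C'$ be the set of that profile. They have equal size, and the linear term of $C'$ is at least that of $C$. Their quadratic terms differ by
\[
\tfrac B2\big|(\one_C+\one_{C'})^\top\bar M(\one_C-\one_{C'})\big|\le B\sqrt{|W|\nu_W}.
\]
Since $\sum_W|W|\le\kappa N$, the total loss is at most $\big(2B\kappa\zeta^3+26B\kappa^{3/2}\sqrt\zeta\big)ND$. This is at most $\eta ND$ when $\zeta$ is small enough.
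\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Replace $D$ by $3BD$ and $\eta$ by $\eta/(3B)$. Now every set of positive score has size at most $D$. Apply Lemma~\ref{lem:window} to the support graph of $M$, with a parameter $\eta_1$.

Take an optimal fractional packing supported on sets of positive score. Delete $Z$ from its sets, and partition them as in Lemma~\ref{lem:window}(b). These steps lose at most $2B\eta_1ND$ and $B\eta_1ND$, respectively. Call the result $\pi$, and its value $F\ge\pack(f)-3B\eta_1ND$. Assign each singleton part to its own window, and each other part to a window containing it. Every window receives total weight at most $\mu=\lceil\kappa/\eta_1^2\rceil$.

We now run projected gradient steps on the prices~\cite{Zin}. Let $T$ be a large perfect square, let $P=2BD$, and start with $\theta^1=0$. In step $i=1,\dots,T$, apply Lemma~\ref{lem:oracle} with prices $\theta^i$ and a parameter $\eta_2$, obtaining sets $C_W^i$. Put
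\[
x_v^i=\mu\,|\{W:v\in C_W^i\}|-1,
\]
and let $\theta_v^{i+1}$ be the point of $[0,P]$ closest to $\theta_v^i+Px_v^i/\sqrt T$.

Each window contains the empty set, so its maximum is nonnegative. Therefore
\[
\mu\sum_Wf_{\theta^i}(C_W^i)\ge\sum_C\pi_Cf_{\theta^i}(C)-\mu\eta_2ND\ge F-\sum_v\theta_v^i-\mu\eta_2ND,
\]
which rearranges to
\begin{equation}\label{eq:step}
\mu\sum_Wf(C_W^i)-\sum_v\theta_v^ix_v^i\ge F-\mu\eta_2ND.
\end{equation}
For any $\theta^*\in[0,P]$ we have $(\theta_v^{i+1}-\theta^*)^2\le(\theta_v^i-\theta^*+Px_v^i/\sqrt T)^2$. Expand, sum over $i$, and use $|x_v^i|\le\mu\kappa$. Taking the better of $\theta^*=0$ and $\theta^*=P$ gives
\begin{equation}\label{eq:regret}
\sum_i\theta_v^ix_v^i\ge P\max\Big\{0,\sum_ix_v^i\Big\}-P\sqrt T(\mu\kappa)^2.
\end{equation}

Form the multiset with $\mu$ copies of every $C_W^i$. Vertex $v$ occurs in it $T+\sum_ix_v^i$ times. Delete all occurrences of $v$ beyond the first $T$; each deletion loses at most $P$. Then discard the sets of nonpositive score. By~\eqref{eq:step} and~\eqref{eq:regret}, the resulting $T$-packing satisfies
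\[
\frac1T\sum_{C\in\mathcal M}f(C)\ge\pack(f)-\Big(3B\eta_1+\mu\eta_2+\frac{2B(\mu\kappa)^2}{\sqrt T}\Big)ND.
\]
Choose $\eta_1$, then $\eta_2$, then $T$ to make the bracket at most $\eta$.
\end{proof}

\subsection{Solving and Rounding the Cluster LP}

We prove Lemma~\ref{lem:additive} with error $O(\eta ND)$, where the constant is absolute; rescaling $\eta$ then gives the statement. Assume that $1/\eta$ is an integer. In this subsection, $V$ and $E$ refer to $G'$.

\paragraph*{Solving the LP.}
The function $f(C)=e(C)-\bar e(C)$ is a $(D,2)$-score. The cost of a clustering is $|E|$ minus the total score of its clusters, so $\pack(f)\ge|E|-\opt(G')$. Take the $T$-packing from Lemma~\ref{lem:pack}, and add singletons until every vertex occurs exactly $T$ times. Giving each member weight $1/T$ yields a solution $z$ with
\begin{equation}\label{eq:lp}
\sum_e\lp_e=|E|-\sum_Cz_Cf(C)\le\opt(G')+\eta ND.
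\end{equation}
Every $y_e$ is a multiple of $1/T$. Let $H$ consist of the pairs that are edges or have $y_e>0$. A set with $e(C)>\bar e(C)$ has at most $2D$ vertices, so all degrees in $H$ are less than $D'=(2T+1)D$. We compute $H$ and $y$ explicitly.

\paragraph*{Algorithm Description.}
We run the procedure below once with the budgets $\bcl$ and once with $\bpv$, and return the cheaper clustering. Both kinds of budgets vanish outside $H$ and are bounded by an absolute constant. They take at most $2(T+1)$ values, which form a fixed table. Round them up to multiples of $\eta/(2T+1)$, and call the result $b$. This raises the total budget by at most $\eta ND$, and it lowers no surplus.

Put $\omega_e=b_e-\one[e\in E]$. For $C\subseteq A\subseteq V$ define $f_A(C)=\sur_A(C)+\eta D|C|$. Expanding the definition gives
\begin{equation}\label{eq:fA}
f_A(C)=\sum_{v\in C}\Big(\eta D+\sum_{u\in A\setminus\{v\}}\omega_{uv}\Big)+\sum_{e\subseteq C}\big(2\cdot\one[e\in E]-\omega_e-1\big).
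\end{equation}
So $f_A$ is a $(D',B)$-score on $A$, for a constant $B\ge\max_e|\omega_e|$ that does not depend on $A$.

Let $\psi=\eta^2/(T(2T+1))$, and start with $A=V$. While $A$ contains more than $\eta ND$ edges $e\in E$ with $y_e>0$, do the following.
\begin{enumerate}
\item Apply Lemma~\ref{lem:pack} to $f_A$ with accuracy $\psi/(2T+1)$. It returns a $T_1$-packing $\mathcal M$, for a constant $T_1$.
\item For two members $C,C'$ of $\mathcal M$, define their \emph{conflict} as
\[
2BD'|C\cap C'|+B\,|\{(u,v)\in C\times C':uv\in H\}|.
\]
Let $\rho$ be the largest power of $1/2$ that is at most $\psi/(4BT_1^2(2T+1))$. Consider selecting each member with probability $\rho$, pairwise independently. Let $\Psi$ be the total score of the selected members minus the total conflict of the unordered pairs among them. By Lemma~\ref{lem:ce}, fix a selection $C_1,C_2,\dots$ with $\Psi\ge\mathbb E[\Psi]$.
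\item Output the nonempty sets $C_i'=C_i\setminus\bigcup_{j<i}C_j$ as clusters, and remove them from $A$.
\end{enumerate}
When the loop ends, the vertices of $A$ become singletons. Note that $\Psi$ is a sum of $O(ND)$ terms, each involving at most two members. So an iteration takes $O(\Lambda)$ rounds and $O(sND)$ memory.

\paragraph*{Proof of Correctness.}
We first show that a valuable packing exists as long as the loop runs.

\begin{claim}
In every iteration, $\pack(f_A)\ge2\psi ND$.
\end{claim}
\begin{proof}
It suffices to find a fractional packing $\pi$ on $A$ with
\[
\sum_C\pi_C\,\sur_A(C)\ge0\qquad\text{and}\qquad\sum_C\pi_C|C|\ge\frac{2\eta N}{T(2T+1)}.
\]
For $\bcl$, intersect every set of $z$ with $A$. A pair $e\subseteq A$ is met by sets of total weight $2-y_e$. It is violated by sets of weight $2(1-y_e)$ if it is an edge, and of weight $y_e$ otherwise. By the definition of $\bcl$, the total surplus is nonnegative. The total size is $|A|$, which exceeds $2\eta N$ because $A$ contains more than $\eta ND$ edges.

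For $\bpv$, let $\pi_C=\frac1{D'}\sum_{u\in A}\Pr[C_u=C]$, with $C_u$ from Lemma~\ref{lem:gs}. Part (c) of that lemma and the degree bound on $H$ show that $\pi$ is a fractional packing. Part (a) gives the surplus bound. By part (b), the total size is at least $2\eta ND/(TD')$.
\end{proof}

Hence the members of $\mathcal M$ have total score at least $\psi ND$. Each vertex is in at most $T_1$ members, so the conflicts of all pairs add up to at most $2BT_1^2ND'$. Thus our selection has
\[
\Psi\ge\rho\psi ND-2\rho^2BT_1^2ND'\ge\rho\psi ND/2.
\]
Let $A_i=A\setminus\bigcup_{j<i}C_j$. Passing from $f_A(C_i)$ to $f_A(C_i')$ loses at most $2BD'$ per deleted vertex. By~\eqref{eq:fA}, passing on to $f_{A_i}(C_i')$ loses at most $B$ per edge of $H$ between $C_i'$ and the earlier sets. The conflicts cover both losses, so
\begin{equation}\label{eq:batch}
\sum_if_{A_i}(C_i')\ge\Psi\ge\rho\psi ND/2.
\end{equation}
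Since $f_{A_i}(C_i')\le2BD'|C_i'|$, each iteration removes $\Omega_\eta(N)$ vertices. So there are $O_\eta(1)$ iterations.

By~\eqref{eq:batch}, the clusters output in the loop have total surplus at least $-\eta ND$. The final singletons have total surplus $\sum_{e\subseteq A}\omega_e$. Under both kinds of budgets, $b_e\ge0$ on non-edges, and $b_e\ge1$ on edges with $y_e=0$. So at most $\eta ND$ terms of this sum are negative, and the sum is at least $-O(\eta ND)$.

The two runs therefore cost at most $\sum_e\bcl_e+O(\eta ND)$ and $\sum_e\bpv_e+O(\eta ND)$. By~\eqref{eq:lp}, the cheaper one costs at most
\[
\sum_e\big(\lambda\bcl_e+(1-\lambda)\bpv_e\big)+O(\eta ND)=\alpha\sum_e\lp_e+O(\eta ND)\le\alpha\,\opt(G')+O(\eta ND).
\]
This proves Lemma~\ref{lem:additive}. Since $\bcl_e\le2\,\lp_e$, the first run alone gives the bound with $2$ in place of $\alpha$, without Lemma~\ref{lem:gs}.\qed

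\section{Open Problems}

\paragraph*{Linear Memory in Constant Rounds.}
We obtain constantly many rounds or linear total memory, but not both at once. With $m\log^{O(1)}n$ memory, the first stage of our sampler shrinks the set of columns only by a polylogarithmic factor. Is there a deterministic constant-factor approximation in $O(1)$ rounds with that much memory?

\paragraph*{The Approximation Ratio.}
Our rounding applies to any budgets with the properties in Lemma~\ref{lem:gs}. The $4/3$ rounding of~\cite{Beyond} has two phases and updates the fractional solution as it runs. We have not shown that it can be derandomized in constantly many rounds.

\paragraph*{Dependence on $\eps$.}
Our constants involve several nested exponentials in $1/\eps$. Can the number of rounds be made polynomial in $1/\eps$?

\begin{thebibliography}{99}
\small

\bibitem{ACN} N. Ailon, M. Charikar, and A. Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM}, 2008.

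\bibitem{ASSWZ} A. Andoni, Z. Song, C. Stein, Z. Wang, and P. Zhong. Parallel graph connectivity in log diameter rounds. \emph{FOCS}, 2018.

\bibitem{BBC} N. Bansal, A. Blum, and S. Chawla. Correlation clustering. \emph{Machine Learning}, 2004.

\bibitem{BCMT} S. Behnezhad, M. Charikar, W. Ma, and L.-Y. Tan. Almost 3-approximate correlation clustering in constant rounds. \emph{FOCS}, 2022.

\bibitem{ClusterLP} N. Cao, V. Cohen-Addad, E. Lee, S. Li, A. Newman, and L. Vogl. Understanding the cluster LP for correlation clustering. \emph{STOC}, 2024. Corrected version: arXiv:2404.17509.

\bibitem{Sublinear} N. Cao, V. Cohen-Addad, E. Lee, S. Li, D. R. Lolck, A. Newman, M. Thorup, L. Vogl, S. Yan, and H. Zhang. Solving the correlation cluster LP in sublinear time. arXiv:2503.20883, 2025.

\bibitem{Dyn} N. Cao, V. Cohen-Addad, E. Lee, S. Li, D. R. Lolck, A. Newman, M. Thorup, L. Vogl, S. Yan, and H. Zhang. Static to dynamic correlation clustering. arXiv:2504.12060, 2025.

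\bibitem{CPS} K. Censor-Hillel, M. Parter, and G. Schwartzman. Derandomizing local distributed algorithms under bandwidth restrictions. \emph{Distributed Computing}, 2020.

\bibitem{CMSY} S. Chawla, K. Makarychev, T. Schramm, and G. Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs. \emph{STOC}, 2015.

\bibitem{CM} B. Chazelle and J. Matou\v{s}ek. On linear-time deterministic algorithms for optimization problems in fixed dimension. \emph{J. Algorithms}, 1996.

\bibitem{CCZ} S. Chechik, H. Chen, and T. Zhang. Faster deterministic streaming vertex coloring. arXiv:2605.07644, 2026.

\bibitem{CLM} V. Cohen-Addad, S. Lattanzi, S. Mitrovi\'c, A. Norouzi-Fard, N. Parotsidis, and J. Tarnawski. Correlation clustering in constant many parallel rounds. \emph{ICML}, 2021.

\bibitem{CLLN} V. Cohen-Addad, E. Lee, S. Li, and A. Newman. Handling correlated rounding error via preclustering: a 1.73-approximation for correlation clustering. \emph{FOCS}, 2023.

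\bibitem{CLP} V. Cohen-Addad, D. R. Lolck, M. Pilipczuk, M. Thorup, S. Yan, and H. Zhang. Combinatorial correlation clustering. \emph{STOC}, 2024.

\bibitem{Beyond} \emph{Correlation clustering beyond the integrality gap of the cluster LP}. arXiv:2612.40007.

\bibitem{CDP} A. Czumaj, P. Davies, and M. Parter. Graph sparsification for derandomizing massively parallel computation with low space. \emph{ACM Trans. Algorithms}, 2021.

\bibitem{DKM} P. Drineas, R. Kannan, and M. W. Mahoney. Fast Monte Carlo algorithms for matrices I: approximating matrix multiplication. \emph{SIAM J. Comput.}, 2006.

\bibitem{DM} R. Dwivedi and L. Mackey. Kernel thinning. \emph{COLT}, 2021.

\bibitem{FKKT} N. Fischer, E. Kipouridis, J. Klausen, and M. Thorup. A faster algorithm for constrained correlation clustering. \emph{STACS}, 2025.

\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 1999.

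\bibitem{GS} D. Garc\'ia-Soriano and A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.

\bibitem{GSZ} M. T. Goodrich, N. Sitchinava, and Q. Zhang. Sorting, searching, and simulation in the MapReduce framework. \emph{ISAAC}, 2011.

\bibitem{KSV} H. Karloff, S. Suri, and S. Vassilvitskii. A model of computation for MapReduce. \emph{SODA}, 2010.

\bibitem{Lenzen} C. Lenzen. Optimal deterministic routing and sorting on the congested clique. \emph{PODC}, 2013.

\bibitem{Zin} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:cores}}\label{app:cores}

Let $C(v)$ be the cluster of $v$. Then $\sum_v|\Gamma[v]\sd C(v)|=2U$. If $u_C$ is the number of vertices of $C$ that are not clean, this gives $\sum_Cu_C|C|\le2U/\beta$.

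For (a), let $K$ be the core of $C$. Each $v\in K$ has $|\Gamma[v]\sd K|\le(\beta+\beta^2)|C|$, and $|C|\le|K|/(1-\beta^2)$.

For (b), a cluster with a core has $u_C$ loose vertices. A cluster without one has $|C|<u_C/\beta^2$ of them. So $\sum_{v\in L}|C(v)|\le2U/\beta^3$, and $\vol(L)\le2U/\beta^3+2U\le3U/\beta^3$.

For (c), let $K$ be the core of $C$, and put $e_K=e(K,V\setminus C)$. Then $e(K,V\setminus K)/|K|\le u_C+e_K/|K|$. We have $u_C^2\le\beta^2u_C|C|$, and these terms sum to at most $2\beta U$. Also $e_K/|K|\le\beta|C|\le2\beta|K|$, so $(e_K/|K|)^2\le2\beta e_K$. These terms sum to at most $4\beta U$. Finish with $(a+b)^2\le2a^2+2b^2$.\qed

\section{Proof of Lemma~\ref{lem:group}}\label{app:group}

Write $g$ as a product of $O(1/\delta)$ powers of two, each of size $O(n^{\delta/2})$. Starting from one group, we refine the partition once for each factor $r$.

Call each nonempty intersection of a set $Y_v$ with a current group a \emph{list}. Let $Q$ be the sum of the squared lengths of the lists. Cut a list of length $\ell$ into $\lceil\ell/r\rceil$ chunks of at most $r$ elements, and store each chunk on one machine. For $h:S\to[r]$, let
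\[
F(h)=\sum_{\text{lists}}\lceil\ell/r\rceil\sum_{\text{chunks }X\text{ of the list}}\ \sum_{j\in[r]}|X\cap h^{-1}(j)|^2.
\]
By Cauchy--Schwarz, refining every group by $h$ makes the new value of $Q$ at most $F(h)$. By pairwise independence, the innermost sum has expectation at most $|X|+|X|^2/r\le2|X|$. So Lemma~\ref{lem:ce} finds a refinement whose new value is at most
\[
\sum_{\text{lists}}2\ell\lceil\ell/r\rceil\le\frac{2Q}{r}+2\sum_v|Y_v|.
\]
Applying this bound $O(1/\delta)$ times proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:reduce}}\label{app:reduce}

Compute the cores and the loose set $L$ of the given clustering, and fix an optimal clustering $\mathcal O$. Splitting a cluster of $\mathcal O$ into two sets $X,Y$ cannot lower the cost, so
\begin{equation}\label{eq:half}
e(X,Y)\ge|X||Y|/2.
\end{equation}
In particular, $|C|-1\le2d(v)$ whenever $v\in C\in\mathcal O$.

\begin{claim}\label{cl:cores}
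Each core lies in one cluster of $\mathcal O$, and different cores lie in different clusters.
\end{claim}
\begin{proof}
Let $K$ be a core of size $k$. If $C\in\mathcal O$ meets $K$, then~\eqref{eq:half} and Lemma~\ref{lem:cores}(a) give $|C\setminus K|\le4\beta k$. Suppose that $K$ is split, and move all of it into the cluster holding its largest part. Only pairs containing a moved vertex are affected. Afterwards each moved vertex is in at most $6\beta k$ violated pairs. Before, each was incident to at least $k/2-2\beta k$ cut edges, and each edge is counted at most twice. Since $k/4-\beta k>6\beta k$, the cost drops, a contradiction. Finally, two cores in one cluster would have sizes $k'\le4\beta k$ and $k\le4\beta k'$, which is impossible.
\end{proof}

\paragraph*{Removing the Cores.}
For $v\in L$, let $K(v)$ be a core maximizing $2|\Gamma(v)\cap K|-|K|$, provided this maximum is positive. Put $a_v=|\Gamma(v)\cap K(v)|$ and $q_v=|K(v)|$. If there is no such core, put $a_v=q_v=0$. In all cases $a_v\le q_v\le2a_v\le2d(v)$.

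A \emph{marked clustering} of $L$ is a clustering $\mathcal P$ of $G[L]$ together with a set $J$ of \emph{marked} vertices, each a singleton of $\mathcal P$. Its value is
\[
\val(\mathcal P,J)=\cost_{G[L]}(\mathcal P)+\sum_{v\in J}(q_v-a_v)+\sum_{v\in L\setminus J}a_v.
\]
We use the same definition for subsets of $L$. Let $c_0\ge0$ count the non-edges inside cores and the edges leaving cores, except for the edges between each $v\in L$ and $K(v)$. The clustering of $G$ made of the cores and $\mathcal P$ costs $c_0+\val(\mathcal P,\emptyset)$.

Merging a set $Y$ of loose singletons into a core $K$ lowers the cost by $\sum_{v\in Y}(2|\Gamma(v)\cap K|-|K|)$, up to an error of at most $\binom{|Y|}2$ in either direction. If $e(K,Y)\ge|K||Y|/2$, then $|Y|\le2e(K,V\setminus K)/|K|$. By Lemma~\ref{lem:cores}(c), such errors add up to at most $24\beta U$ over all cores. This has two consequences.
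\begin{itemize}
\item Given a marked clustering, merge each marked $v$ into $K(v)$, where defined. The resulting clustering of $G$ costs at most $c_0+\val+24\beta U$.
\item Mark the loose vertices that share a cluster of $\mathcal O$ with a core, and keep the clusters of $\mathcal O$ that lie inside $L$. By Claim~\ref{cl:cores}, \eqref{eq:half} and the choice of $K(v)$, this marked clustering $(\mathcal P^*,J^*)$ satisfies $c_0+\val(\mathcal P^*,J^*)\le\opt(G)+24\beta U$.
\end{itemize}

\paragraph*{Separating Degrees.}
Let $t=\beta^{-4}$, so that $\vol(L)/t\le3\beta U$. The \emph{level} of $v$ is $\lfloor\log_td(v)\rfloor$. Divide the levels into intervals of $t$ consecutive integers. This divides $L$ into $O(\log n)$ nonempty \emph{buckets} $L_j$. Among the $t$ possible offsets, choose one that separates at most a $1/t$ fraction of those edges of $G[L]$ whose levels differ by exactly one.

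Split the clusters of $\mathcal P^*$ along the buckets. Suppose that an edge $uv$ lies in a cluster $C$ and that the level of $v$ exceeds that of $u$ by at least two. Then $|C|-1\le2d(u)\le2d(v)/t$. Charging such edges to $v$, we see that the split raises the value by at most $3\vol(L)/t=O(\beta U)$.

Let $c_1$ be the number of edges between different buckets. A marked clustering that respects the buckets has value $c_1$ plus the sum of its values on the buckets. We may therefore treat each bucket separately.

\paragraph*{Shared Gadgets.}
Fix a bucket $L_j$. Let $d_j$ be the smallest degree $d(v)$ in it, and let $r=\lceil d_j/t\rceil$. All degrees in $L_j$ are below $t^td_j$. Since $r-1\le d(v)/t$ for all $v\in L_j$, errors of $O((r-1)|L_j|)$ per bucket add up to $O(\beta U)$.

If $|L_j|<r$, mark all its vertices. Because $q_v-a_v\le a_v$, the value exceeds the minimum by at most $e(L_j)\le(r-1)|L_j|$. We output no graph for such a bucket. Let $c_2$ be the total value of these buckets, and set $c=c_0+c_1+c_2$.

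Now let $|L_j|\ge r$. Round $q_v$ down to a multiple $q_v'$ of $r$, and put $a_v'=\min\{a_v,q_v'\}$. Let $\val'$ be the value defined by these numbers. It differs from $\val$ by at most $(r-1)|L_j|$. For each $q'>0$, divide the vertices with $q_v'=q'$ into \emph{teams} of size $r$, with at most one smaller team. Form $G_j$ from $G[L_j]$ by adding a new clique $Q$ of size $q'$ for each team, and joining each team member $v$ to $a_v'$ vertices of $Q$.

Each $q_v'$ is $O_\beta(r)$. So there are $O_\beta(1)$ distinct values and $O_\beta(|L_j|/r)$ teams, which gives $N_j=O_\beta(|L_j|)$. All degrees are at most $D_j=3t^td_j$. Hence $\sum_jN_jD_j=O_\beta(\vol(L))=O_\beta(U)$.

Given a marked clustering of $L_j$, put each clique in one cluster with the marked members of its team. This clustering of $G_j$ costs at most $\val'+(r-1)|L_j|$. Applying this to the split version of $(\mathcal P^*,J^*)$ proves part (a).

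For part (b), take any clustering $\mathcal C_j$ of $G_j$. Consider a team member $v$ with clique $Q$ and cluster $C$. Put $p_v=|C\cap Q|$, and let $n_v$ be the number of vertices of $C\cap L_j$ outside the team of $v$. Mark $v$ if $p_v\ge r$. Restrict $\mathcal C_j$ to $L_j$, and make the marked vertices singletons.

To bound the value, give each team member $v$ one unit of credit for every pair between $v$ and $Q$ that $\mathcal C_j$ violates. Also give it $1/r$ units for each of the $p_v(q_v'-p_v)$ cut edges between $Q\cap C$ and $Q\setminus C$, and for each of the $p_vn_v$ non-edges between $Q\cap C$ and the vertices counted by $n_v$. Teams have at most $r$ members, so no violated pair pays more than one unit in total. Pairs inside $L_j$ pay nothing.

An unmarked $v$ has credit at least $a_v'-p_v\ge a_v'-(r-1)$. A marked $v$ has credit at least
\[
(p_v-a_v')+(q_v'-p_v)+n_v=q_v'-a_v'+n_v,
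\]
and making it a singleton cuts at most $n_v+r-1$ further edges inside $L_j$. Vertices in no team have $a_v'=q_v'=0$. Therefore $\val'\le\cost(\mathcal C_j)+(r-1)|L_j|$. Combining the buckets and merging the marked vertices into their cores proves part (b).

Every step of the construction and the conversion consists of sorting, aggregating, or listing $O_\beta(m)$ pairs. This gives the bounds on rounds and memory.\qed

\end{document}
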